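\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mat}{M}
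\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}

\title[Euler trace congruences as the prime varies]{Euler Trace Congruences as the Prime Varies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For an integer matrix $A$, every prime $p$ divides $\Tr(A^p)-\Tr(A)$.
We prove that, unless this difference vanishes for all large $p$, the
exponent of $p$ in it is bounded outside a set of primes of arbitrarily
small density. We obtain the corresponding theorem for the $p$th term
of a linear recurrence of any order over a number field.
Both results follow from an estimate for the primes $p$ at which
$(\beta_1^p,\ldots,\beta_s^p,p)$ lies on a fixed subvariety modulo a
high power of $p$. Earlier estimates of this kind concerned congruences
of the form $a^{p-1}\equiv1$ and used their multiplicative structure.
\end{abstract}
\maketitle

\section{Introduction}
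Let $A$ be a square integer matrix and $p$ a prime. The Euler trace
congruences $\Tr(A^{p^r})\equiv\Tr(A^{p^{r-1}})\pmod{p^r}$ begin, at
$r=1$, with the matrix form of Fermat's little theorem. Thus the exponent
\[
 E_p(A)=v_p\bigl(\Tr(A^p)-\Tr(A)\bigr)
\]
is at least $1$. When $A$ is the adjacency matrix of a directed graph,
$E_p(A)-1$ is the valuation of the number of periodic orbits of length
$p$ of the associated shift. Zarelua \cite{Zarelua} and Byszewski,
Graff, and Ward \cite{BGW} give the history of these congruences.

Wei Tao and Guo Xuejun \cite{WG} fixed a local field and a residual
similarity class, and computed the least valuation of the $r$th trace
difference among all integral lifts. Over $\QQ_p$ with $p$ odd, their
answer for a nonnilpotent class is $r$. The extremal lift is built for
the prime at hand. This leaves open how far the congruence can be
improved for one given matrix as $p$ varies.
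Minton \cite{Minton} classified the linear recurrences that satisfy the
Fermat and Euler congruences. M\"uller \cite{Muller} showed that a
linear recurrence satisfying all the Gauss congruences with $p^{2r}$
in place of $p^r$ is periodic. That hypothesis involves every $r$,
and the result gives no upper bound for $E_p(A)$.

For $A=(a)$ and $p\nmid a$, the inequality $E_p(A)\ge2$ says that $p$
is a Wieferich prime to base $a$. Linear forms in logarithms bound this
exponent by a quantity of size $p^{1-o(1)}$; see Stewart \cite{Stewart}.
Using a determinant method of Matsusaka \cite{Matsusaka}, Bachmann
\cite{Bachmann} recently proved that infinitely many primes are
non-Wieferich to base $2$, and Ogarko \cite{Ogarko} obtained more than
a third of all primes. The work closest to ours is that of Jaswal
\cite[Theorem~1.4 and Corollary~1.5]{Jaswal}. For every positive rational
$a\ne1$, Jaswal showed that the primes with
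$a^{p-1}\equiv1\pmod{p^S}$ have upper density $O((\log S/S)^{1/2})$.
The same paper treats quadratic bases of norm $1$, and simultaneous
congruences for several rational bases.

These bounds for a general base use the fact that $a^{p-1}\equiv1$ is
a relation in a group. A trace congruence is instead an additive
relation among several powers, to which linear forms in logarithms do
not apply. The bounds that come from the Subspace Theorem concern a
fixed prime; see Bugeaud and Evertse \cite{BE}. Already for
$3^p-2^p-1$, or for the Perrin numbers, we know of no earlier bound for
the exponent of $p$ of smaller order than the trivial $O(p/\log p)$,
even for most $p$.

We prove that, for every matrix outside an explicit degenerate class,
the exponent is bounded on all but an arbitrarily small proportion of
the primes. For the degenerate matrices the congruence is an equality
for all large $p$.

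Let $K$ be a finite Galois extension of $\QQ$ with ring of integers
$\OO$. For a prime ideal $\pp$, let $v_\pp$ be the normalized valuation,
with $v_\pp(0)=+\infty$. If $\pp$ is unramified over $p$, write
$\sigma_\pp$ for its Frobenius automorphism. For $A\in\Mat_m(\OO)$ we
have $\Tr(A^p)\equiv\sigma_\pp\Tr(A)\pmod\pp$, the first case of
Deligne's form of the Euler congruence \cite{Deligne}. Put
\[
 E_\pp(A)=v_\pp\bigl(\Tr(A^p)-\sigma_\pp\Tr(A)\bigr).
\]
Call two nonzero eigenvalues of $A$ equivalent if their ratio is a root
of unity. We say that $A$ is \emph{degenerate} if, in every class not
consisting of roots of unity, the eigenvalues counted with multiplicity
have sum zero.

We write $\pi(x)$ for the number of primes up to $x$, and densities
are relative to the set of all primes. Implied constants may depend on
the field, matrix, sequence, or equations in question, but not on
$S$ or $x$.

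\begin{theorem}[Trace congruences]\label{thm:trace}
Let $A\in\Mat_m(\OO)$, and let $d\le m$ be the rank of the
multiplicative group generated by its nonzero eigenvalues.
If $A$ is degenerate, then $E_\pp(A)=+\infty$ for all but finitely
many $\pp$. Otherwise $d\ge1$, and for $2\le S\le x^{(d+1)/(2d)}$ we have
\begin{equation}\label{eq:trace}
 \#\{p\le x:\ E_\pp(A)\ge S\text{ for some }\pp\mid p\}
 \ll\pi(x)\,S^{-1/(d+1)}\log S.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:bounded}
Let $A$ be a nondegenerate integer matrix.
\begin{enumerate}
\item For every $\varepsilon>0$ there is an integer $S$ such that
$\Tr(A^p)\not\equiv\Tr(A)\pmod{p^S}$ for a set of primes of lower
density at least $1-\varepsilon$.
\item If $\psi(p)\to\infty$, then $E_p(A)\le\psi(p)$ for a set of primes
of density one.
\item For $0<\theta<1/(2d)$, the sum of $E_p(A)^\theta$ over the primes
$p\le x$ with $E_p(A)$ finite is $O_\theta(\pi(x))$.
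\end{enumerate}
\end{corollary}

The same estimate holds for linear recurrences of any order.
Consider a sequence
\begin{equation}\label{eq:lrs}
 u_k=\sum_i P_i(k)\alpha_i^k\qquad(k\ge1),
\end{equation}
where the sum is finite, $\alpha_i\in K^\times$, and the $P_i$ are
polynomials over $K$. Let $s$ be the rank of the group generated by the
$\alpha_i$. Put $d=s$ if every $P_i$ is constant, and $d=s+1$ otherwise.
The sequence is periodic when $d=0$.

\begin{theorem}[Linear recurrences]\label{thm:lrs}
Suppose that $d\ge1$ and that $(u_k)$ does not vanish identically on any
reduced residue class. Then, for $2\le S\le x^{(d+1)/(2d)}$,
\begin{equation}\label{eq:lrsbound}
 \#\{p\le x:\ v_\pp(u_p)\ge S\text{ for some }\pp\mid p\}
 \ll\pi(x)\,S^{-1/(d+1)}\log S.
\end{equation}
\end{theorem}

The nonvanishing hypothesis is necessary, by Dirichlet's theorem.
Both theorems come from the case of codimension one of the next result.
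Let $\beta_1,\ldots,\beta_s\in K^\times$ be multiplicatively independent.
Fix one of the two maps
\begin{equation}\label{eq:xi}
 \xi(k)=(\beta_1^k,\ldots,\beta_s^k),\qquad
 \xi(k)=(\beta_1^k,\ldots,\beta_s^k,k),
\end{equation}
and let $d\ge1$ be its number of coordinates.

\begin{theorem}[Subvarieties]\label{thm:variety}
Suppose that the common zero set of
$F_1,\ldots,F_\nu\in K[X_1,\ldots,X_d]$ in $\overline K^{\,d}$ is
nonempty and has codimension $c\ge1$. Let $\PP(S)$ be the set of primes
$p$ for which some $\pp\mid p$ satisfies
\begin{equation}\label{eq:close}
 v_\pp\bigl(F_j(\xi(p))\bigr)\ge S\qquad(1\le j\le\nu).
\end{equation}
Then, for $2\le S\le x^{(d+1)/(2d)}$,
\[
 \#\{p\le x:\ p\in\PP(S)\}\ll\pi(x)\,S^{-c/(d+1)}\log S.
\]
\end{theorem}

For rational bases, the first map in \eqref{eq:xi}, and the single
point $\xi(1)$, this recovers the power $S^{-s/(s+1)}$ of
\cite{Jaswal}, where the estimate is also uniform in the bases.
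Theorem~\ref{thm:variety} also shows that the Fermat quotients
$q_p(a)=(a^{p-1}-1)/p$ satisfy no algebraic relation modulo high powers
of $p$.

\begin{corollary}\label{cor:fermat}
Let $a_1,\ldots,a_s\in\QQ^\times$ be multiplicatively independent, and
let $F$ be a nonzero polynomial over $\QQ$ in $s+1$ variables.
For $S\ge2$, the primes with
$v_p\bigl(F(q_p(a_1),\ldots,q_p(a_s),p)\bigr)\ge S$ have upper density
$O(S^{-1/(s+2)}\log S)$.
\end{corollary}

These results have content only for large $S$. We do not prove that
$E_p(A)=1$ infinitely often, which for $1\times1$ matrices is the
problem of non-Wieferich primes to an arbitrary base. Nor do we bound
the exponent in an individual Euler congruence with $r\ge2$.

As in \cite{Matsusaka,Bachmann,Jaswal}, the proof constructs one nonzero
determinant that is highly divisible by every prime of large exponent
in an interval. The use of Taylor coefficients of Matveev's polynomials
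at integers that differ by $p$ is due to Jaswal \cite{Jaswal}.
The new step is to work with two sets of variables. We specialize one
set to $\xi(n)$ and restrict the other to a translate of the subvariety.
For $n+n'=p$, the two restrictions obtained in this way meet at the
point $(\xi(n),\xi(n'))$ modulo $\pp^S$. This takes the place of a
group structure on the subvariety.

Section~\ref{sec:prelim} collects facts on sizes, binomial polynomials,
and normal forms. Section~\ref{sec:interp} proves an interpolation
result in two sets of variables, and Section~\ref{sec:det} uses it to
prove Theorem~\ref{thm:variety}. Section~\ref{sec:appl} deduces the
remaining statements and gives examples.

\section{Preliminary results}\label{sec:prelim}
Until the end of Section~\ref{sec:det}, the data of
Theorem~\ref{thm:variety} are fixed, and implied constants depend only
on them. Write $X=(X_1,\ldots,X_d)$. Let $\tau$ be the automorphism of
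the $K$-algebra $K[X]$ given by $\tau X_i=\beta_iX_i$ for $i\le s$ and,
when $d=s+1$, by $\tau X_d=X_d+1$. It preserves total degree, and
\begin{equation}\label{eq:tau}
 (\tau^kf)(\xi(n))=f(\xi(n+k))\qquad(k,n\in\ZZ).
\end{equation}
For an integer $B\ge2$, let $R\subset K[X]$ be the space of polynomials
of total degree at most $B$. Its dimension $D=\binom{B+d}d$ satisfies
\begin{equation}\label{eq:D}
 \max\{B+1,\ B^d/d!\}\le D\le(B+1)^d.
\end{equation}

Choose a monomial order that refines total degree, and a Gr\"obner basis
$(G_j)$ of the ideal $I=(F_1,\ldots,F_\nu)$ with leading coefficients $1$.
Write each $G_j$ as a combination of the $F_i$ with polynomial
multipliers. Fix a positive integer $Q$ such that $\OO'=\OO[1/Q]$
contains all $\beta_i^{\pm1}$ and all coefficients of the $F_i$, the
$G_j$, and these multipliers.

We say that $a\in K$ has \emph{size at most} $h\ge0$ if
$Q^{\lfloor h\rfloor}a\in\OO$ and every complex conjugate of $a$ has
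absolute value at most $\exp h$. Every element of $\OO'$ has finite
size. Bounds for sizes add under multiplication, and a sum of $k$
elements of size at most $h$ has size at most $h+\log k$.
If $a\ne0$ has size at most $h$, then taking the norm of
$Q^{\lfloor h\rfloor}a$ gives
\begin{equation}\label{eq:liouville}
 \sum_{\pp\nmid Q}v_\pp(a)\log\#(\OO/\pp)\le[K:\QQ](1+\log Q)\,h.
\end{equation}
All terms on the left are nonnegative.

Near the subvariety, the values of a polynomial in $R$ are determined
by a small number of linear forms.

\begin{lemma}\label{lem:normal}
There are monomials $M_1=1,M_2,\ldots,M_\ell$ and linearly independent
linear forms $\lambda_1,\ldots,\lambda_\ell\colon R\to K$, with
$\ell\ll B^{d-c}$, that have the following properties.
\begin{enumerate}
\item The value of $\lambda_i$ on a monomial in $R$ lies in $\OO'$ and
has size $O(D)$.
\item If $p\nmid Q$ and $\pp\mid p$ satisfies \eqref{eq:close} for an
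integer $S$, then every $f\in R\cap\OO'[X]$ satisfies
\[
 f(\xi(p))\equiv\sum_{i=1}^\ell M_i(\xi(p))\,\lambda_i(f)\pmod{\pp^S}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let the $M_i$ be the monomials in $R$ that are not divisible by the
leading monomial of any $G_j$. Since $I$ is proper, $1$ is among them.
Their number is the value at $B$ of the affine Hilbert function of $I$,
which is $O(B^{d-c})$; see \cite[Chapter~9, \S3]{CLO}.
For each other monomial $M\in R$, choose a monomial multiple $g_M$ of
some $G_j$ with leading monomial $M$. Then $g_M\in R$, because the order
refines total degree.

Express the $M_i$ and $g_M$ in the monomial basis of $R$, as the columns
of a matrix ordered by leading monomials. This matrix is $1+U$, where
$U$ is strictly triangular over $\OO'$. Each column of $U$ has $O(1)$
nonzero entries, all of size $O(1)$. Thus the $M_i$ and $g_M$ form a
basis of $R\cap\OO'[X]$ over $\OO'$, and the entries of
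$(1+U)^{-1}=\sum_{j<D}(-U)^j$ have size $O(D)$.
Let $\lambda_i$ be the coordinate belonging to $M_i$ in this basis.
This proves the first assertion.
Under \eqref{eq:close}, every $G_j(\xi(p))$ vanishes modulo $\pp^S$,
and so does every $g_M(\xi(p))$. Expanding $f$ in the same basis proves
the second assertion.
\end{proof}

In an additional variable $z$ we shall use Matveev's version of
Fel'dman's polynomials; see \cite[\S9.2.1]{Waldschmidt} and
\cite[Lemma~4.1]{Jaswal}. Given an integer $H\ge1$, put
$\Lambda=\lcm(1,\ldots,H)$ and
\[
 W_a(z)=\binom zH^{j}\binom zh\qquad(a=jH+h,\quad j\ge0,\quad 0\le h<H).
\]
Then $W_a$ has degree $a$, and $\log\Lambda\ll H$ by Chebyshev's bound.
We write $[w^t]f$ for the coefficient of $w^t$ in $f$.

\begin{lemma}\label{lem:matveev}
Let $N\ge H$, and let $n$ be an integer with $|n|\le N$. Then
$W_a(n+\Lambda w)\in\ZZ[w]$, and
\[
 \bigl|[w^t]W_a(n+\Lambda w)\bigr|\le\Lambda^t(6N/H)^{a+H}.
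\]
\end{lemma}
\begin{proof}
For $1\le k\le H$, the polynomial
\[
 \binom{\Lambda w}k=\frac{\Lambda w}k
 \prod_{i=1}^{k-1}\Bigl(\frac{\Lambda w}i-1\Bigr)
\]
has integer coefficients. By Vandermonde's identity, so does
$\binom{n+\Lambda w}h$ for $0\le h\le H$. This gives the first assertion.
For $|w|=1$ and $0\le h\le H$, we have
\[
 \left|\binom{n+w}h\right|\le\binom{N+h}h\le\binom{N+H}H\le(6N/H)^H.
\]
The polynomial $W_a$ is a product of at most $a/H+1$ such factors.
Cauchy's inequality now gives the bound.
\end{proof}

\section{Interpolation in two sets of variables}\label{sec:exactinterp}\label{sec:interp}
In this section and the next, $B$ and $N$ are integers, and
\begin{equation}\label{eq:parameters}
 B\ge2,\qquad N\ge D^2,\qquad T=BD.
\end{equation}
The degree of an element of $R[z]$ means its degree in $z$.
Consider the $K[z]$-module
\[
 \MM=\{\Psi\in R[z]:\ \Psi(z,\xi(n))\equiv0\pmod{(z-n)^T}
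 \text{ for }1\le n\le N\}.
\]
Since $1\in R$, the Chinese remainder theorem gives
\begin{equation}\label{eq:quotient}
 R[z]/\MM\simeq\bigoplus_{n=1}^NK[z]/(z-n)^T.
\end{equation}
This space has dimension $NT$, so a count of coefficients suggests that
its elements have representatives of degree about $NT/D=BN$.
We prove this up to a factor $2$. The proof uses a minimal basis in the
sense of Forney \cite{Forney}. As in classical zero estimates, a gap in
its degrees produces an invariant subspace.

\begin{lemma}\label{lem:basis}
The module $\MM$ has a basis $\Psi_1,\ldots,\Psi_D$ whose elements have
degree at most $2BN$. Every class in $R[z]/\MM$ has a representative of
degree less than $2BN$.
\end{lemma}
\begin{proof}
By \eqref{eq:quotient}, $\MM$ is free of rank $D$. Choose a basis with
degrees $a_1\le\cdots\le a_D$ whose sum is least possible.
Its leading coefficients in $R$ are linearly independent over $K$,
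since a relation among them would lower the degree of one basis element.
Consequently
\begin{equation}\label{eq:degrees}
 \deg\sum_ig_i\Psi_i=\max_i(\deg g_i+a_i)\quad(g_i\in K[z]),
 \qquad \sum_ia_i=NT.
\end{equation}
The second equality holds because both sides equal the degree of the
determinant of the basis. The leading coefficients span $R$, so any
element of degree at least $a_D$ can be reduced modulo $\MM$ to one of
smaller degree. It therefore suffices to prove $a_D\le2BN$.

If $a_{j+1}-a_j\le T$ for every $j<D$, then
\[
 a_D\le a_1+DT\le NT/D+DT=BN+BD^2\le2BN.
\]

Suppose instead that $a_{j+1}>a_j+T$ for some $j<D$.
Let $\widehat\tau$ be the automorphism of $R\otimes_KK(z)$ that acts by
$\tau$ on $R$ and sends $z$ to $z+1$. By \eqref{eq:tau},
\[
 (\widehat\tau\Psi)(z,\xi(n))=\Psi(z+1,\xi(n+1)).
\]
For $\Psi\in\MM$ and $1\le n<N$, the right side is divisible by
$(z-n)^T$. Hence $(z-N)^T\widehat\tau\Psi\in\MM$.
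For $\Psi=\Psi_i$ with $i\le j$, this element has degree less than
$a_{j+1}$. By \eqref{eq:degrees}, it is a combination of
$\Psi_1,\ldots,\Psi_j$. The $K(z)$-span $\WW$ of $\Psi_1,\ldots,\Psi_j$
is therefore stable under $\widehat\tau$.

We next find a simple element of $\WW$. The space $R\otimes_KK(z)$ has
the basis
\[
 \mathbf e_{b,l}=X_1^{b_1}\cdots X_s^{b_s}(X_d-z)^l,\qquad
 b_1+\cdots+b_s+l\le B,
\]
where only $l=0$ is allowed if $d=s$. Writing
$\beta^b=\prod_i\beta_i^{b_i}$, we have
$\widehat\tau\mathbf e_{b,l}=\beta^b\mathbf e_{b,l}$.
Choose a nonzero element $\Omega=\sum g_{b,l}(z)\mathbf e_{b,l}$ of
$\WW$ with as few nonzero coefficients as possible, and normalize one
of them, say $g_{b^*,l^*}$, to be $1$.
The element $\widehat\tau\Omega-\beta^{b^*}\Omega$ of $\WW$ has fewer
nonzero coefficients, so it vanishes. Thus
\[
 \beta^bg_{b,l}(z+1)=\beta^{b^*}g_{b,l}(z)\qquad\text{for all }b,l.
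\]
If $g_{b,l}\ne0$, comparison of leading coefficients gives
$\beta^b=\beta^{b^*}$. Multiplicative independence forces $b=b^*$.
The rational function $g_{b,l}$ is then periodic, and hence constant.
It follows that $\Omega\in R[z]$ and
\[
 \Omega(z,\xi(n))=\beta^{nb^*}\omega(n-z)
\]
for a nonzero polynomial $\omega$ of degree at most $B$.

Let $g\in K[z]$ be a nonzero $j\times j$ minor of the matrix of
$\Psi_1,\ldots,\Psi_j$ in the monomial basis of $R$. Then
$\deg g\le a_1+\cdots+a_j$. By Cramer's rule, $g\Omega$ is a
$K[z]$-linear combination of $\Psi_1,\ldots,\Psi_j$, so it lies in $\MM$.
Therefore $(z-n)^T$ divides $g(z)\omega(n-z)$ for $1\le n\le N$, and
$\deg g\ge N(T-B)$. Now \eqref{eq:degrees} gives
\[
 a_D\le NT-(a_1+\cdots+a_j)\le BN.\qedhere
\]
\end{proof}

Introduce a second set of variables $Y=(Y_1,\ldots,Y_d)$.
Let $\mathcal V$ be the space of polynomials $\Phi(z,X,Y)$ over $K$ of
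degree at most $4BN$ in $z$, and of total degree at most $B$ in each of
$X$ and $Y$. For $\Phi\in\mathcal V$, define two elements of $R[z]$ by
\[
 \Phi_n^+(z)=\Phi(z,\xi(n),X),\qquad
 \Phi_n^-(z)=\Phi(z,X,\xi(n)).
\]
Their Taylor expansions at $n$ and $-n$, respectively, can be
prescribed independently.

\begin{proposition}\label{prop:interp}
Given $\Theta_n^+,\Theta_n^-\in R[z]$ for $1\le n\le N$, there is
$\Phi\in\mathcal V$ such that
\[
 \Phi_n^+\equiv\Theta_n^+\pmod{(z-n)^T},\qquad
 \Phi_n^-\equiv\Theta_n^-\pmod{(z+n)^T}\qquad(1\le n\le N).
\]
\end{proposition}
\begin{proof}
The substitution $\Phi(z,X,Y)\mapsto\Phi(-z,Y,X)$ exchanges the two
families of conditions. By linearity, we may therefore assume that
every $\Theta_n^-$ is zero.

Let $\Psi_1,\ldots,\Psi_D$ be the basis in Lemma~\ref{lem:basis}, and
put $g(z)=\prod_{k=1}^N(z-k)^T$. Since $gR[z]\subset\MM$, the
polynomials $\Psi_j(-z,X)$ generate a module containing $g(-z)R[z]$.
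For $n\ge1$, the polynomial $g(-z)$ is invertible modulo $(z-n)^T$.
Thus there are $g_{n,j}\in K[z]$ with
\[
 \Theta_n^+\equiv\sum_{j=1}^Dg_{n,j}(z)\Psi_j(-z,X)\pmod{(z-n)^T}.
\]
By \eqref{eq:quotient} and Lemma~\ref{lem:basis}, there are
$U_j\in R[z]$ of degree less than $2BN$ such that
$U_j(z,\xi(n))\equiv g_{n,j}(z)\pmod{(z-n)^T}$ for $1\le n\le N$. Put
\[
 \Phi(z,X,Y)=\sum_{j=1}^DU_j(z,X)\,\Psi_j(-z,Y).
\]
This polynomial lies in $\mathcal V$ and satisfies the first family of
conditions. It satisfies the second because $(z+n)^T$ divides
$\Psi_j(-z,\xi(n))$ for every $j$.
\end{proof}

\section{Primes of large exponent}\label{sec:det}
Retain the parameters \eqref{eq:parameters}, and use the polynomials
$W_a$ with $H=\lfloor N/D\rfloor$. By \eqref{eq:D},
$N/(2D)\le H\le N/3$. Let $\lambda_1,\ldots,\lambda_\ell$ be the forms in
Lemma~\ref{lem:normal}. For $1\le n\le N$, $1\le i\le\ell$, and
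$0\le t<T$, define linear forms on $\mathcal V$ by
\[
 L^\pm_{n,i,t}(\Phi)
 =\lambda_i\Bigl(\tau^{-n}\,[w^t]\,\Phi_n^\pm(\pm n+\Lambda w)\Bigr).
\]
There are $J=2N\ell T$ of them. The space $\mathcal V$ has the basis
$\Phi=W_a(z)X^bY^{b'}$, where $0\le a\le4BN$ and $X^b,X^{b'}$ are
monomials in $R$. On this basis,
\begin{equation}\label{eq:entries}
 \begin{aligned}
 L^+_{n,i,t}(\Phi)&=[w^t]W_a(n+\Lambda w)\cdot
   \xi(n)^b\,\lambda_i(\tau^{-n}X^{b'}),\\
 L^-_{n,i,t}(\Phi)&=[w^t]W_a(-n+\Lambda w)\cdot
   \xi(n)^{b'}\,\lambda_i(\tau^{-n}X^{b}).
 \end{aligned}
\end{equation}
Regard these values as a matrix over $\OO'$, with one row for each form
and one column for each basis element.

For fixed $n$, the forms $\lambda_i\circ\tau^{-n}$ on $R$ are linearly
independent. Proposition~\ref{prop:interp} therefore shows that the
$J$ forms $L^\pm_{n,i,t}$ can take arbitrary prescribed values.
Hence the matrix has rank $J$. Fix a nonzero $J\times J$ minor $\Delta$;
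it involves every row. We first bound its size.

\begin{lemma}\label{lem:upper}
The determinant $\Delta$ has size $O(\ell TBN^2\log B)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:matveev}, the first factor in each line of
\eqref{eq:entries} is an integer of size
\[
 \ll TH+(4BN+H)\log(12D)\ll BN\log B.
\]
The number $\xi(n)^b$ has size $O(BN)$. The polynomial $\tau^{-n}X^b$
has at most $B+1$ terms, with coefficients of size $O(BN)$.
Since $D\le N$, Lemma~\ref{lem:normal} shows that
$\lambda_i(\tau^{-n}X^b)$ also has size $O(BN)$.
Every entry thus has size $O(BN\log B)$. Expanding the determinant,
we find that $\Delta$ has size $O(JBN\log B+J\log J)$.
Finally $J\le2NBD^2\le2N^3$, so the second term is absorbed by the first.
\end{proof}

A prime in $\PP(T)$ gives congruences between the rows for each way of
writing it as a sum of two positive integers.

\begin{lemma}\label{lem:lower}
Let $N/2<p\le N$ and $p\nmid Q$. If $\pp\mid p$ satisfies
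\eqref{eq:close} with $S=T$, then $v_\pp(\Delta)\ge NT^2/8$.
\end{lemma}
\begin{proof}
We perform row operations over the localization of $\OO$ at $\pp$.
Since $p>H$, the integer $\Lambda$ is a unit in this ring.
Fix $n$ with $1\le n<p$, and put $n'=p-n$. Both $n$ and $n'$ lie
between $1$ and $N$.

Write $c_i=M_i(\xi(p))\in\OO'$, so that $c_1=1$. For a monomial
$f\in R$, Lemma~\ref{lem:normal} and \eqref{eq:tau} give
\begin{equation}\label{eq:meet}
 \sum_{i=1}^\ell c_i\lambda_i(\tau^{-n}f)
 \equiv(\tau^{-n}f)(\xi(p))=f(\xi(n'))\pmod{\pp^T}.
\end{equation}
The same holds with $n$ and $n'$ exchanged.
For $0\le t<T$, replace the rows $L^+_{n,1,t}$ and $L^-_{n',1,t}$ by
\[
 C_t^+=\sum_{i=1}^\ell c_iL^+_{n,i,t},\qquad
 C_t^-=\sum_{i=1}^\ell c_iL^-_{n',i,t}.
\]
As $c_1=1$, this does not change $\Delta$. By \eqref{eq:entries} and
\eqref{eq:meet}, the new entries in the column $\Phi=W_aX^bY^{b'}$ satisfy
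\begin{equation}\label{eq:newrows}
 \begin{aligned}
 C_t^+(\Phi)&\equiv[w^t]W_a(n+\Lambda w)\cdot\xi(n)^b\xi(n')^{b'}
 &&\pmod{\pp^T},\\
 C_t^-(\Phi)&\equiv[w^t]W_a(-n'+\Lambda w)\cdot\xi(n)^b\xi(n')^{b'}
 &&\pmod{\pp^T}.
 \end{aligned}
\end{equation}
Since $-n'+\Lambda w=n+\Lambda(w-p/\Lambda)$, we have
\[
 [w^t]W_a(-n'+\Lambda w)
 =\sum_{j\ge t}\binom jt\Bigl(-\frac p\Lambda\Bigr)^{j-t}
 [w^j]W_a(n+\Lambda w).
\]
By Lemma~\ref{lem:matveev}, the terms with $j\ge T$ are divisible by
$p^{T-t}$. It follows from \eqref{eq:newrows} that every entry of
\[
 C_t^--\sum_{j=t}^{T-1}\binom jt\Bigl(-\frac p\Lambda\Bigr)^{j-t}C_j^+
\]
is divisible by $\pp^{T-t}$. Replace $C_t^-$ by this row; again
$\Delta$ is unchanged.

Different values of $n$ involve disjoint sets of rows, and all entries
remain integral at $\pp$. Hence
\[
 v_\pp(\Delta)\ge(p-1)\sum_{t=0}^{T-1}(T-t)\ge\frac{pT^2}4
 \ge\frac{NT^2}8.\qedhere
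\]
\end{proof}

The two estimates bound the primes of large exponent in one interval.

\begin{proposition}\label{prop:interval}
Under \eqref{eq:parameters},
\[
 \sum_{\substack{N/2<p\le N\\p\in\PP(T)}}\log p\ll NB^{-c}\log B.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:D}, we have $NB^{-c}\gg1$, so the primes dividing $Q$ may
be omitted. Let $\Sigma$ be the sum over the remaining primes.
The nonzero number $\Delta$ does not depend on $p$. Thus
\eqref{eq:liouville} and Lemmas~\ref{lem:upper} and \ref{lem:lower} give
\[
 NT^2\,\Sigma\ll\ell TBN^2\log B.
\]
Since $T=BD$, this says $\Sigma\ll N(\ell/D)\log B$.
Finally $\ell\ll B^{d-c}$ and $D\gg B^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variety}]
Put $y=S^{1/(d+1)}$, so that $y^{2d}\le x$. For $j\ge0$, let
$x_j=2^{-j}x$ and $y_j=2^{-j/(2d)}y$. Suppose that $y_j\ge4$, and take
$B=\lfloor y_j\rfloor-1$ and $N=\lfloor x_j\rfloor$.
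Then $B\ge y_j/2\ge2$, and \eqref{eq:D} gives
\[
 T=BD\le y_j^{d+1}\le S,\qquad D^2\le y_j^{2d}\le x_j.
\]
Thus \eqref{eq:parameters} holds and $\PP(S)\subset\PP(T)$.
Since $c\le d$, Proposition~\ref{prop:interval} yields
\[
 \sum_{\substack{x_j/2<p\le x_j\\p\in\PP(S)}}\log p
 \ll x_jy_j^{-c}\log S\le2^{-j/2}xy^{-c}\log S.
\]
For the first $j$ with $y_j<4$, we have $x_j\ll xy^{-2d}$.
By Chebyshev's bound, the sum of $\log p$ over all $p\le x_j$ is then
$O(xy^{-2d})$. Adding these estimates gives
\[
 \sum_{p\le x,\ p\in\PP(S)}\log p\ll xy^{-c}\log S.
\]
Hence $\PP(S)$ contains $O(\pi(x)y^{-c}\log S)$ primes in
$(x^{1/3},x]$. The primes up to $x^{1/3}$ are absorbed in this bound,
because $y^c\le x^{1/2}$.
\end{proof}

\begin{remark}
A parameter count explains the second set of variables. With only one
set, one would restrict to translates of a hypersurface at the points
$z=-n$ and evaluate at $\xi(n)$ at the points $z=n$. A hypersurface
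imposes a proportion of about $1/B$ of all linear conditions on $R$, so
the degree in $z$ would be about $NT/B$. The bound for the size of the
determinant would then be at least of order $B^{d-2}N^2T^2\log B$.
For $d\ge2$ this exceeds the divisibility, of order $N^2T^2$, that all
the primes together could supply. With two sets of variables the number
of rows has the same order, but the degree in $z$ drops to about
$NT/B^d$.
\end{remark}

\section{Traces and linear recurrences}\label{sec:appl}
Let $\alpha_i$ be finitely many elements of $K^\times$. The group they
generate is the product of a group of $e$th roots of unity and a free
abelian group with basis $\beta_1,\ldots,\beta_s$. Write
\begin{equation}\label{eq:split}
 \alpha_i=\zeta_i\beta^{b_i},\qquad\zeta_i^e=1,\qquad b_i\in\ZZ^s.
\end{equation}
The ratio $\alpha_i/\alpha_j$ is a root of unity exactly when $b_i=b_j$.

\begin{proof}[Proof of Theorem~\ref{thm:lrs}]
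Use the first map in \eqref{eq:xi} if every $P_i$ is constant, and the
second otherwise. In the stated range of $S$, the right side of
\eqref{eq:lrsbound} is bounded away from zero. We may therefore discard
any fixed finite set of primes.

Choose $b\in\ZZ^s$ such that every $b+b_i$ has nonnegative entries.
Discard the primes dividing $e$ and those above which $\beta^b$ is not
everywhere a unit. For a reduced residue class $a$ modulo $e$, put
\[
 F_a(X)=\sum_i\zeta_i^aP_i(X_d)X^{b+b_i},
\]
where the monomials involve only $X_1,\ldots,X_s$. Then
$F_a(\xi(k))=\beta^{kb}u_k$ for $k\equiv a\pmod e$.
By hypothesis, $F_a\ne0$. If $F_a$ is constant, only finitely many primes
$p\equiv a\pmod e$ have $v_\pp(u_p)>0$ for some $\pp\mid p$.
Otherwise $F_a$ defines a hypersurface, and Theorem~\ref{thm:variety}
applies with $c=1$. Summing over $a$ proves \eqref{eq:lrsbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
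Let $K'\supset K$ be a finite Galois extension of $\QQ$ containing the
eigenvalues of $A$. Apply \eqref{eq:split} in $K'$ to the nonzero
eigenvalues, listed with multiplicity. For $k\ge1$,
\begin{equation}\label{eq:grouped}
 \Tr(A^k)=\sum_bc_b(k)\beta^{kb},\qquad
 c_b(k)=\sum_{i:\,b_i=b}\zeta_i^k.
\end{equation}
The matrix $A$ is degenerate exactly when $c_b(1)=0$ for all $b\ne0$.
If $k$ is prime to $e$, then $c_b(k)$ is a Galois conjugate of $c_b(1)$,
so one vanishes if and only if the other does.

Suppose that $A$ is degenerate. Then $\Tr(A)=c_0(1)$, and
$\Tr(A^p)=c_0(p)$ for $p\nmid e$. If $p$ is also unramified in $K'$, the
Frobenius automorphism of a prime above $\pp$ sends each $\zeta_i$ to
$\zeta_i^p$ and restricts to $\sigma_\pp$. Hence
$\Tr(A^p)=\sigma_\pp\Tr(A)$.

Suppose now that $A$ is nondegenerate. Then some $b_i$ is nonzero, so
$d=s\ge1$. Fix $\sigma\in\Gal(K/\QQ)$, and put
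$u_k=\Tr(A^k)-\sigma\Tr(A)$. Assume that $(u_k)$ vanishes on a reduced
residue class modulo $e'$, and choose a positive integer $k$ in that
class which is prime to $e$. By \eqref{eq:grouped},
\[
 \sum_bc_b(k)\beta^{kb}\bigl(\beta^{ee'b}\bigr)^j=\sigma\Tr(A)
 \qquad(j\ge0).
\]
The numbers $\beta^{ee'b}$ are distinct, and equal $1$ only for $b=0$.
The Vandermonde determinant gives $c_b(k)=0$ for all $b\ne0$, contrary
to nondegeneracy. Thus Theorem~\ref{thm:lrs} applies to $(u_k)$ over
$K'$. Passing from $K$ to $K'$ does not decrease positive normalized
valuations. Summing over $\sigma$ proves \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
The first assertion follows by letting $x\to\infty$ in \eqref{eq:trace}
with $S$ fixed and large. It implies the second, since $\psi(p)$
eventually exceeds any fixed $S$.

For the third, put $S_0=x^{(d+1)/(2d)}$ and assume $S_0\ge2$.
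The primes with $E_p(A)=1$ contribute at most $\pi(x)$.
Divide the values $2\le E_p(A)<S_0$ into the ranges $[2^j,2^{j+1})$.
By \eqref{eq:trace}, they contribute
\[
 \ll\pi(x)\sum_{j\ge1}j\,2^{j(\theta-1/(d+1))}\ll_\theta\pi(x),
\]
because $\theta<1/(2d)\le1/(d+1)$. A finite exponent satisfies
$E_p(A)\ll p$, as $\Tr(A^p)$ grows at most exponentially.
The primes with $S_0\le E_p(A)<+\infty$ therefore contribute
$O(\pi(x)x^{\theta-1/(2d)}\log x)$, which is $O_\theta(\pi(x))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fermat}]
Take $\beta_i=a_i$ and the second map in \eqref{eq:xi}, so that $d=s+1$.
If $g$ is the total degree of $F$, then
\[
 \widetilde F(X)=X_d^{\,g}\,
 F\Bigl(\frac{X_1-a_1}{a_1X_d},\ldots,\frac{X_s-a_s}{a_sX_d},X_d\Bigr)
\]
is a polynomial. It is nonzero because the substitution is birational.
Moreover $\widetilde F(\xi(p))=p^gF(q_p(a_1),\ldots,q_p(a_s),p)$.
If $\widetilde F$ is constant, the set of primes in question is finite.
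Otherwise apply Theorem~\ref{thm:variety} to $\widetilde F$.
\end{proof}

The following examples involve additive relations among three or more
powers, and they show how the exponent in the density bound arises.

\begin{example}
Let $A$ be the companion matrix of $X^3-X-1$. Then $\Tr(A)=0$, and
$\Tr(A^k)$ is the $k$th Perrin number. The real eigenvalue is the only
one outside the unit circle, so $A$ is nondegenerate. The product of
the eigenvalues is $1$, so $d\le2$. Hence the primes $p$ for which $p^S$
divides the $p$th Perrin number have upper density $O(S^{-1/3}\log S)$.
Theorem~\ref{thm:lrs} gives the same bound for the primes with
$3^p\equiv2^p+1\pmod{p^S}$.
\end{example}

\begin{example}
Let $V$ be a geometrically irreducible variety of positive dimension
over $\FF_q$. By the rationality of its zeta function,
$u_k=\#V(\FF_{q^k})-\#V(\FF_q)$ has the form \eqref{eq:lrs}, and it
tends to infinity by the Lang--Weil estimate. The number of closed
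points of prime degree $p$ on $V$ is $u_p/p$. By Theorem~\ref{thm:lrs},
the exponent of $p$ in this number is bounded outside a set of primes of
arbitrarily small upper density.
\end{example}

\begin{example}
Let $A\in\Mat_m(\ZZ)$ have $m$ multiplicatively independent eigenvalues,
and let $1\le c\le m$. The first $m$ power sums define a finite
surjective map from affine $m$-space to itself. The equations
$X_1^j+\cdots+X_m^j=\Tr(A^j)$, $1\le j\le c$, therefore define a
subvariety of codimension $c$. By Theorem~\ref{thm:variety}, the primes
satisfying
\[
 \Tr(A^{jp})\equiv\Tr(A^j)\pmod{p^S}\qquad(1\le j\le c)
\]
have upper density $O(S^{-c/(m+1)}\log S)$.
\end{example}

Nondegeneracy in Theorem~\ref{thm:trace} cannot be replaced by the
existence of an eigenvalue outside the unit circle. The companion matrix
of $X^2-2$ has eigenvalues $\pm\sqrt2$ and satisfies
$\Tr(A^p)=\Tr(A)=0$ for every odd prime $p$.

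\end{document}
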